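\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{notation}[theorem]{Notation}{\bfseries}{\rmfamily}

\newcommand{\lolli}{\multimap}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bang}{\mathord{!}}
\newcommand{\whynot}{\mathord{?}}
\newcommand{\nt}{\mathord{\sim}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Every Recursively Enumerable Logic\\is Definable in Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\pagestyle{plain}
\thispagestyle{plain}

\begin{abstract}
  Linear logic is often proposed as a universal logic, yet subexponential logics are said to be more
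  expressive than it. We prove an exact form of each claim. First, a consequence relation can be
  faithfully encoded in propositional linear logic, by replacing each connective with a fixed
  formula schema, if and only if it is finitary, recursively enumerable and closed under renaming of
  variables. The same encoding works for classical and for intuitionistic linear logic. It follows
  that all subexponential logics with a decidable signature in which some zone admits contraction,
  whether classical or intuitionistic, are definable in one another. Second, this collapse does not
  extend to focused derivations. For every $m$ there is a subexponential logic that has no focally
  adequate encoding, schematic or not, in any subexponential logic with fewer than $m$ restricted
  zones.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In~\cite{dop16}, Despeyroux, Olarte and Pimentel state a common view of linear logic (LL) and its
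extension with subexponentials (SELL):
\begin{quote}
  \itshape ``It is well known that SELL, as a logical framework, is strictly more expressive than
  LL.''
\end{quote}
A year later, Lellmann, Olarte and Pimentel~\cite{lop17} encoded SELL in LL, and offered this as
evidence that linear logic is a ``universal framework''. The two statements rest on different
notions of encoding. Behind both is the question, put by Miller~\cite{miller10} and taken up by
Chaudhuri~\cite{chaudhuri10}, of whether the many logics in use have a common core. Is there one
propositional logic inside which all the others can be defined?

Two kinds of universality are known, and neither answers this question. If the target logic has
terms and quantifiers, then object formulas can be turned into terms and object rules into a theory,
as in~\cite{mp13,lop17}. If instead the encoding may ignore the structure of formulas, then
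Je\v{r}\'abek~\cite{jerabek12} has shown that classical propositional logic already receives every
countable finitary logic. His translation is defined by recursion on an enumeration of all formulas,
and is as hard to compute as the source logic is to decide. The reductions that come from the
undecidability of linear logic~\cite{lmss92} likewise ignore the structure of formulas. The familiar
translations of Kolmogorov, G\"odel and Girard are of neither kind. They are propositional, they
keep the atoms, and they define each source connective by a target formula. We take these properties
as our definition.

\begin{definition}[effective logic] \label{def:logic}
  A \emph{language} has a countably infinite set $V$ of variables and a decidable set of connectives
  with computable arities. A \emph{logic} $L$ is a relation $\Gamma \vdash_L A$ between sets of
  formulas and formulas that is reflexive, monotone and closed under cut. It is \emph{effective} if
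  \begin{itemize}
  \item $\Gamma \vdash_L A$ implies $\Gamma_0 \vdash_L A$ for some finite $\Gamma_0 \subseteq
    \Gamma$;
  \item its restriction to finite $\Gamma$ is recursively enumerable (r.e.); and
  \item it is closed under \emph{renamings}, that is, substitutions given by arbitrary maps $V \to
    V$.
  \end{itemize}
\end{definition}

\begin{definition}[definability] \label{def:definable}
  A \emph{schematic encoding} consists of a target formula $e(X)$ and, for each $n$-ary connective
  $f$, a target formula $f^*(X_1, \ldots, X_n)$ computable from $f$. Apart from the placeholders,
  these formulas contain only atoms from a fixed finite set of \emph{parameters} outside $V$. The
  encoding of formulas is
  \[
    p^* = e(p), \qquad f(A_1, \ldots, A_n)^* = f^*(A_1^*, \ldots, A_n^*).
  \]
  A logic $L$ is \emph{definable} in a logic $M$ if there is a schematic encoding such that $\Gamma
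  \vdash_L A$ iff $\Gamma^* \vdash_M A^*$, for all $\Gamma$ and $A$.
\end{definition}

We identify $V$ with a set of atoms of the target that leaves infinitely many atoms free. Every
logic given by an r.e.\ set of finitary axiom and rule schemas is effective.

Our main result (theorem~\ref{thm:main}) is that \emph{the logics definable in propositional linear
logic are exactly the effective ones}. For each effective $L$ we construct a schematic encoding with
\[
  B_1, \ldots, B_k \vdash_L A
  \quad\text{iff}\quad
  \bang B_1^*, \ldots, \bang B_k^* \vdash A^* \text{ is provable in linear logic.}
\]
This is the form of Girard's theorem on intuitionistic logic~\cite{girard87}, but it holds for modal,
relevant, non-commutative, bunched and many-valued logics alike, with no assumption on their proof
theory. It is an analogue of Higman's theorem~\cite{higman61} that the finitely generated subgroups
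of finitely presented groups are exactly the recursively presented ones. We know of no earlier result
of this kind for a propositional target logic. For subexponential logics it gives a complete
classification (corollary~\ref{cor:subexp}): such a logic is universal in this sense iff one of its
zones admits contraction. In particular, classical and intuitionistic subexponential logics with such
a zone define each other without the change of signature used in~\cite{chaudhuri10}, and affine and
strict zones, which were left aside there, are covered.

The main obstacle is the variables. A schematic encoding cannot number them, and its derivations must
remain valid when arbitrary linear formulas are substituted for them. We overcome this in two steps.
Invertible formulas form an abelian group under $\otimes$, and a finite theory can carry out any
renaming-invariant computation in that group. A variable need not be invertible, but under a double
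negation we may reason by cases on whether it is, and use a default value when it is not.

Definability concerns which consequences hold. Chaudhuri~\cite{chaudhuri10} compares logics by a finer
criterion, which concerns the synthetic inference rules of focused calculi~\cite{andreoli92}. We use
it in the following form, which places no other restriction on the encoding.

\begin{definition}[focal adequacy] \label{def:focal}
  A map $\Phi$ from the neutral sequents of one focused calculus to those of another is
  \emph{focally adequate} if, for every $S$, the synthetic rules with conclusion $\Phi(S)$ are
  exactly the images under $\Phi$ of the synthetic rules with conclusion $S$.
\end{definition}

Our second result (theorem~\ref{thm:hierarchy}) is that by this criterion subexponential logics form
an infinite hierarchy. Neither linear logic nor any other finite signature is universal. So the view
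quoted at the start is correct for synthetic rules and incorrect for consequence.

Section~\ref{sec:ll} collects what we need about linear and subexponential logic.
Section~\ref{sec:computing} builds the finite theory that computes with invertible formulas.
Section~\ref{sec:schematic} gives the encoding and its corollaries. Section~\ref{sec:focal} proves
the hierarchy and can be read on its own.

\section{Linear and subexponential logic}
\label{sec:ll}

We write CLL and ILL for the classical and intuitionistic sequent calculi of propositional linear
logic, with multiplicatives, additives and exponentials. Subexponential
logics~\cite{djs93,nm09} replace the exponentials by an indexed family.

\begin{definition} \label{def:signature}
  A \emph{signature} $\Sigma$ is a pre-ordered set of \emph{zones} with two upward closed subsets
  $\mathcal W$ and $\mathcal C$. The calculus $\mathrm{CSL}_\Sigma$ is CLL with connectives
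  $\bang_z$ and $\whynot_z$ for each zone $z$. Dereliction is available for all zones, weakening for
  those in $\mathcal W$, and contraction for those in $\mathcal C$. Promotion for $z$ requires every
  formula of the context to be marked with a zone $\ge z$. The calculus $\mathrm{ISL}_\Sigma$ is
  obtained from ILL in the same way.
\end{definition}

These calculi admit cut elimination~\cite{djs93,kkns19}. We regard each of them, and CLL and ILL, as
a logic as follows: $\Theta \Vdash X$ means that the sequent $\vdash X$ is derivable, with cut, from
the sequents $\vdash Y$ for $Y \in \Theta$. In CLL and ILL this holds iff $\bang Y_1, \ldots, \bang
Y_k \vdash X$ is provable for some $Y_1, \ldots, Y_k \in \Theta$~\cite{avron88,troelstra92}.

\begin{notation}
  Unless we say otherwise, $\Vdash$ refers to ILL. When $\Theta$ is fixed, $X \le Y$ means $\Theta
  \Vdash X \lolli Y$, and $X \equiv Y$ means $X \le Y$ and $Y \le X$. The connective $\lolli$ binds
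  more weakly than the others. We write $\nt Y$ for $\bang Y \lolli \zero$.
\end{notation}

The following properties are standard~\cite{avron88,troelstra92}.

\begin{fact}[hypothetical reasoning] \label{fact:hyp}
  Fix a set $\Theta$ of formulas.
  \begin{enumerate}
  \item The relation $\equiv$ is a congruence for all connectives. Its classes form a commutative
    residuated lattice with product $\otimes$, unit $\one$, residual $\lolli$, meet $\with$, join
    $\oplus$ and least element $\zero$. Moreover $\Theta \Vdash X$ iff $\one \le X$.
  \item $\Theta, Y \Vdash X$ iff $\Theta \Vdash \bang Y \lolli X$.
  \item $\bang Y \le Y$ and $\bang Y \le \one$. If $\Theta \Vdash Y$ then $\bang Y \equiv \one$.
    \qed
  \end{enumerate}
\end{fact}

When the goal is $\zero$ we may reason by cases. This is Glivenko's argument~\cite{glivenko29},
applied to $\bang$-formulas.

\begin{lemma}[cases] \label{lem:cases} \mbox{}
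  \begin{enumerate}
  \item If $\Theta \Vdash Y$, then $\bang Y \equiv \one$ and $\bang\nt Y \equiv \zero$.
  \item If $\Theta \Vdash \nt Y$, then $\bang Y \equiv \zero$ and $\bang\nt Y \equiv \one$.
  \item If $\Theta, Y \Vdash \zero$ and $\Theta, \nt Y \Vdash \zero$, then $\Theta \Vdash \zero$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In (1) we have $\bang\nt Y \le \nt Y \equiv (\one \lolli \zero) \equiv \zero$. In (2) the
  hypothesis says $\bang Y \le \zero$. The other two equivalences are fact~\ref{fact:hyp}(3). In (3)
  the first hypothesis gives $\Theta \Vdash \nt Y$, which we cut against the second. \qed
\end{proof}

We will check faithfulness in a phase model, following Lafont~\cite{lafont96}. The models we need are
very simple. Similar ones, with $\bang$ read as intersection with the unit, are used for bunched
logics in~\cite{lwg13,bk14}.

\begin{fact}[group models] \label{fact:group}
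  Let $G$ be an abelian group. Interpret atoms by subsets of $G$, and put
  \begin{align*}
    X \otimes Y &= X + Y, & \one &= \{0\}, & X \lolli Y &= \{g : g + X \subseteq Y\}, \\
    X \with Y &= X \cap Y, & X \oplus Y &= X \cup Y, & \bang X &= X \cap \{0\},
  \end{align*}
  with $\zero = \emptyset$, $\top = G$ and $\bot = G \setminus \{0\}$. Call a formula \emph{true} if
  its value contains $0$. If $\Theta \Vdash X$ in CLL and all of $\Theta$ is true, then $X$ is true.
\end{fact}

\begin{proof}
  In the phase space $(G, \bot)$ we have $X^\bot = G \setminus (-X)$, so every subset equals its
  biorthogonal. The clauses above are therefore those of phase semantics, which is
  sound~\cite{girard87}. \qed
\end{proof}

In a group model $X \lolli Y$ is true iff $X \subseteq Y$. The value of $\nt Y$ is $\emptyset$ if $Y$
is true and $G$ otherwise.

\section{Computing with invertible formulas}
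\label{sec:computing}

Fix an effective logic $L$. We code its formulas in an abelian group, describe $\vdash_L$ by a Horn
program over that group, and express the program as a single formula $T$ of ILL.

\subsection{Codes and programs}

Let $K$ be the free abelian group on $V \cup \{\iota\}$, where $\iota$ is a new generator. We
identify the integer $n$ with $n\iota$. A renaming extends to an endomorphism of $K$ that fixes
$\iota$. A relation on $K$ is \emph{effective} if it is r.e.\ and closed under all these
endomorphisms. For $u \in \ZZ^\ell$ and $x \in K$ we write $ux$ for $(u_1 x, \ldots, u_\ell x) \in
K^\ell$.

An \emph{expression} is a variable, a connective of $L$, a new symbol $\pr{nil}$, or a pair $E \cdot
F$ of expressions. Pairing associates to the left. We identify the formula $f(A_1, \ldots, A_n)$ with
$f \cdot A_1 \cdots A_n$, and the list $[B_1, \ldots, B_k]$ with $\pr{nil} \cdot B_1 \cdots B_k$.

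\begin{definition}[codes]
  The \emph{shape} of an expression is obtained by replacing every variable by $\Box$. Number the
  shapes computably and injectively by odd positive integers, giving $\Box$ the number $1$. If the
  shape of $E$ has number $n$ and its variable occurrences are $p_1, \ldots, p_k$ from left to right,
  then
  \[
    \code{E} = n\iota + p_1 + 2p_2 + \cdots + 2^{k-1}p_k \in K.
  \]
\end{definition}

The code determines $E$, because the coefficient of $\iota$ gives the shape and the binary digits of
the coefficient of $p$ give the positions of $p$. Coding also commutes with renamings. So the
following relations are effective:
\begin{align*}
  \pr{Code} &= \{\code{E}\}, \qquad
  \pr{App} = \{(\code{E \cdot F}, \code{E}, \code{F})\}, \\
  \pr{Der} &= \{(\code{[B_1, \ldots, B_k]}, \code{A}) : B_1, \ldots, B_k \vdash_L A\}.
\end{align*}
So are the following subsets of $K^3$, where $t$ and $t'$ range over $K$:
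\begin{align*}
  H_1 &= \{(t, -t, 0)\}, & H_2 &= \{(t, 0, -t)\}, & H_3 &= \{(t, 0, 0)\}, & H_4 &= \{(0, t, t')\}, \\
  R_1 &= \{(0, t, 0)\}, & R_2 &= \{(0, 0, t)\}, & R_3 &= \pr{App}, & R_4 &= \{(t, 0, 0)\}.
\end{align*}
Each $H_i$ is a subgroup, and $R_i$ meets each of its cosets at most once:
\begin{equation} \label{eq:unique}
  (R_i - R_i) \cap H_i = \{0\}.
\end{equation}
We write $R^-$ for $\{-g : g \in R\}$, which is effective when $R$ is.

\begin{definition}[programs]
  A \emph{program} is a finite set of clauses
  \[
    P_0(\vec t_0) \leftarrow P_1(\vec t_1), \ldots, P_m(\vec t_m) \qquad (m \ge 0)
  \]
  whose arguments are integer linear combinations of the variables of the clause. Two unary
  predicates $\pr{One}$ and $\pr{Var}$ occur in no head. A \emph{model} interprets the predicates by
  relations on $K$ so that $\iota \in \pr{One}$, $V \subseteq \pr{Var}$, and each clause holds for
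  all values of its variables in $K$.
\end{definition}

Every program has a least model, in which $\pr{One} = \{\iota\}$ and $\pr{Var} = V$. We allow $\iota$
in a clause, as an abbreviation for a new variable $o$ with $\pr{One}(o)$ added to the body.

\begin{lemma} \label{lem:program}
  Every effective relation is the value of a predicate in the least model of some program.
\end{lemma}

\begin{proof}
  An r.e.\ relation on $\NN$ is the halting set of a counter machine~\cite{minsky61}. Give each state
  a predicate on tuples of counters. An increment, decrement or zero test leading from $Q$ to $Q'$
  becomes, respectively,
  \[
    Q(..x..) \leftarrow Q'(..x + \iota..), \quad
    Q(..x + \iota..) \leftarrow Q'(..x..), \quad
    Q(..0..) \leftarrow Q'(..0..),
  \]
  and the halting state gets the clause $Q(\vec x) \leftarrow$. Add $\pr{Nat}(x)$ to each body for
  each counter variable $x$, where $\pr{Nat}$ is defined by $\pr{Nat}(0) \leftarrow$ and $\pr{Nat}(x
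  + \iota) \leftarrow \pr{Nat}(x)$. The least model consists of the configurations from which the
  machine halts. Setting auxiliary counters to $0$ gives the relation. Taking differences, we obtain
  all r.e.\ relations on $\ZZ$.

  Now let $R \subseteq K^\ell$ be effective, and enumerate $V$ as $v_1, v_2, \ldots$. Number the
  finite lists of vectors in $\ZZ^\ell$, giving the empty list the number $0$. Let $\pr{Snoc}(l, u,
  l')$ say that $l'$ is the list $l$ extended by $u$. Let $\pr{Coef}(u_0, l)$ say that $l$ is a list
  $u_1, \ldots, u_k$ with $u_0 \iota + u_1 v_1 + \cdots + u_k v_k \in R$. These are r.e.\ relations
  on $\ZZ$. To programs for them add
  \begin{align*}
    \pr{Mul}(0, x, 0) &\leftarrow \pr{Var}(x) \\
    \pr{Mul}(n \pm \iota, x, y \pm x) &\leftarrow \pr{Mul}(n, x, y) \\
    \pr{Sum}(0, \vec 0) &\leftarrow \\
    \pr{Sum}(l', \vec z + \vec y) &\leftarrow \pr{Sum}(l, \vec z), \pr{Snoc}(l, \vec n, l'),
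      \pr{Mul}(n_1, x, y_1), \ldots, \pr{Mul}(n_\ell, x, y_\ell) \\
    P(\vec n + \vec z) &\leftarrow \pr{Coef}(\vec n, l), \pr{Sum}(l, \vec z).
  \end{align*}
  In the least model $\pr{Mul}(n, x, y)$ says that $n \in \ZZ$, $x \in V$ and $y = nx$. Hence $P$
  consists of the sums $u_0 \iota + u_1 p_1 + \cdots + u_k p_k$ where $\pr{Coef}(u_0, [u_1, \ldots,
  u_k])$ holds and $p_1, \ldots, p_k \in V$ are arbitrary. Every element of $R$ is such a sum, with
  $p_j = v_j$. Every such sum is in $R$, by the renaming $v_j \mapsto p_j$. \qed
\end{proof}

Take programs for $\pr{Code}$, $\pr{Code}^-$, $\pr{App}$, $\pr{Der}$ and each $H_i$, $R_i$ and
$R_i^-$, sharing no predicates except $\pr{One}$ and $\pr{Var}$. We name the predicates after the
relations they define. Let $\Pi$ be the union of these programs and the clauses
\begin{gather*}
  \pr{All}(\code{\pr{nil}}) \leftarrow, \qquad
  \pr{All}(z) \leftarrow \pr{All}(x), \pr{True}(y), \pr{App}(z, x, y), \\
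  \pr{True}(y) \leftarrow \pr{All}(x), \pr{Der}(x, y).
\end{gather*}

\begin{lemma} \label{lem:models} \mbox{}
  \begin{enumerate}
  \item If $B_1, \ldots, B_k \vdash_L A$, then every model of $\Pi$ with $\code{B_1}, \ldots,
    \code{B_k} \in \pr{True}$ has $\code{A} \in \pr{True}$.
  \item For every set $\Gamma$ of formulas, $\Pi$ has a model $\mathfrak M_\Gamma$ with $\pr{True} =
    \{\code{A} : \Gamma \vdash_L A\}$ that agrees with the least model except on $\pr{True}$ and
    $\pr{All}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), every model contains the least one. The clauses for $\pr{All}$ therefore give
  $\code{[B_1, \ldots, B_k]} \in \pr{All}$, and the last clause applies. For (2), let $\pr{All}$
  consist of the codes of lists of consequences of $\Gamma$. The three clauses hold because coding is
  injective and $\vdash_L$ is closed under cut. \qed
\end{proof}

\subsection{The theory}

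Let $a \ge 3$ bound the arities in $\Pi$, and let $b \ge 1$ bound the number of variables in a
clause. Put $r = a + b$ and $G = K^r = K^a \times K^b$. We regard every relation of arity at most $a$
as a subset of $G$ by padding with zeros. In particular $K$ is the first component of $G$.

Each atom of a clause can be written $P(My)$, where $y \in K^b$ lists the variables and $M$ is an $a
\times b$ integer matrix. The \emph{frame subgroups} of $G$ are
\[
  \pr{Arg} = K^a \times 0, \qquad \pr{Env} = 0 \times K^b, \qquad
  \Lambda_M = \{(My, -y) : y \in K^b\},
\]
for the finitely many $M$ occurring in $\Pi$. Each has the form $u_1 K + \cdots + u_l K$ for some
vectors $u_j \in \ZZ^r$. We fix such vectors and call them its \emph{directions}.

\begin{definition}[parameters and intended valuations] \label{def:valuation}
  There is one parameter for each predicate of $\Pi$ and each frame subgroup, bearing the same name.
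  There are further parameters $I_i$, $c_i$ and $d_i$ for $1 \le i \le r$. The \emph{intended
  valuation} for a set $\Gamma$ of formulas of $L$ is the group model over $G$ in which predicates
  have their values in $\mathfrak M_\Gamma$, frame subgroups denote themselves, and
  \[
    I_i = e_i K, \qquad c_i = \{e_i \iota\}, \qquad d_i = \{e_i v_1\}, \qquad
    p = \{e_1 p, \ldots, e_r p\} \quad (p \in V).
  \]
  Here $e_1, \ldots, e_r$ are the unit vectors of $\ZZ^r$, and $v_1 \in V$ is fixed.
\end{definition}

\begin{notation}
  For $n > 0$, the formula $X^n$ is the $n$-fold tensor of $X$, and $X^{-n}$ is the $n$-fold tensor
  of $X \lolli \one$. Also $X^0 = \one$. For a tuple $\vec X = (X_1, \ldots, X_r)$ and $u \in \ZZ^r$,
  put $\vec X^u = X_1^{u_1} \otimes \cdots \otimes X_r^{u_r}$. Let $\pr{Good}(\vec X)$ be the
  $\with$-conjunction of the formulas
  \[
    X_i \otimes X_i^{-1}, \qquad \vec X^u \lolli \Lambda, \qquad \vec X^{-u} \lolli \Lambda,
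  \]
  for all $i \le r$, all frame subgroups $\Lambda$, and all directions $u$ of $\Lambda$. Finally, put
  \[
    X|_i = X \with I_i, \qquad
    \gamma(X) = \pr{Good}(X|_1, \ldots, X|_r) \with (X|_1 \lolli \pr{Var}).
  \]
\end{notation}

The formula $\gamma(p)$ says that $p$ can serve as a generator of $K$. The tuple $\vec d$ will stand
in for any variable that cannot.

\begin{definition}[the theory] \label{def:theory}
  $T$ is the $\with$-conjunction of the following formulas.
  \begin{enumerate}
  \item[(T1)] $\pr{Good}(\vec c)$, $\pr{Good}(\vec d)$, $c_1 \lolli \pr{One}$ and $d_1 \lolli
    \pr{Var}$.
  \item[(T2)] $\Lambda$ and $\Lambda \otimes \Lambda \lolli \Lambda$, for each frame subgroup
    $\Lambda$.
  \item[(T3)] For each clause $P_0(M_0 y) \leftarrow P_1(M_1 y), \ldots, P_m(M_m y)$ of $\Pi$, the
    formula $(C \otimes \Lambda_{M_0}) \with \pr{Arg} \lolli P_0$, where
    \[
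      C = \pr{Env} \with (P_1 \otimes \Lambda_{M_1}) \with \cdots \with (P_m \otimes \Lambda_{M_m}).
    \]
  \item[(T4)] $(R_i^- \otimes R_i) \with (H_i \otimes H_i) \lolli \one$, for $1 \le i \le 4$.
  \item[(T5)] $(\one \oplus \pr{Code}^-) \with (\pr{Code}^- \otimes \pr{Code}) \lolli \one$ and
    $\nt\pr{Code}$.
  \end{enumerate}
\end{definition}

The use of $\with$ to test that some components are zero goes back to~\cite{lmss92}.

\begin{lemma} \label{lem:true}
  $T$ and every $\gamma(p)$ are true in each intended valuation.
\end{lemma}

\begin{proof}
  We have $p|_i = \{e_i p\}$, and $\{g\} \lolli \one = \{-g\}$ for every $g$. So for each of the
  tuples $\vec c$, $\vec d$ and $(p|_1, \ldots, p|_r)$, the value of $\vec X^u$ is $\{uv\}$, where
  $v$ is $\iota$, $v_1$ or $p$ respectively. This gives (T1) and $\gamma(p)$. (T2) holds for any
  subgroup.

  In (T3), $(0, y)$ lies in $P_j + \Lambda_{M_j}$ iff $(M_j y, 0) \in P_j$. So $C$ is the set of
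  those $(0, y)$ for which the body of the clause holds. Then $(C + \Lambda_{M_0}) \cap \pr{Arg}$ is
  the set of the corresponding $(M_0 y, 0)$, which lie in $P_0$ because $\mathfrak M_\Gamma$ is a
  model.

  (T4) is \eqref{eq:unique}. For (T5), the coefficient of $\iota$ is odd in every element of
  $\pr{Code}$ and $\pr{Code}^-$, and even in every element of $\pr{Code}^- + \pr{Code}$. \qed
\end{proof}

\subsection{Points}

For the rest of this section fix a set $\Theta$ of formulas with $T \in \Theta$.

\begin{definition}[points] \label{def:points}
  To each generator $v$ of $K$ assign a tuple $\vec X_v$. Put $\vec X_\iota = \vec c$. For $p \in V$,
  put $\vec X_p = (p|_1, \ldots, p|_r)$ if $\gamma(p) \in \Theta$, and $\vec X_p = \vec d$ otherwise.
  Every $g \in G$ is uniquely a finite sum $\sum_v u_v v$ with $u_v \in \ZZ^r$. Its \emph{point} is
  the formula
  \[
    \pt{g} = \textstyle\bigotimes_v \vec X_v^{\,u_v}.
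  \]
\end{definition}

Distinct elements of $G$ may have equivalent points. This does no harm, since we only derive
inequalities from points and never refute them.

\begin{lemma} \label{lem:points} \mbox{}
  \begin{enumerate}
  \item $\pt{0} \equiv \one$ and $\pt{g + h} \equiv \pt{g} \otimes \pt{h}$.
  \item If $\Lambda$ is a frame subgroup and $g \in \Lambda$, then $\pt{g} \le \Lambda$.
  \item Interpreting each predicate $P$ by the set of tuples $z$ with $\pt{z} \le P$ gives a model of
    $\Pi$. In particular $\pt{z} \le P$ whenever $z \in P$ in the least model.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For every generator $v$ we have $\Theta \Vdash \pr{Good}(\vec X_v)$. So each component $X$ of $\vec
  X_v$ has $\one \le X \otimes X^{-1}$, and $X \otimes X^{-1} \le \one$ holds for any formula. This
  gives (1).

  Each element of $\Lambda$ is a sum of elements $\pm uv$, where $u$ is a direction of $\Lambda$ and
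  $v$ is a generator. We have $\pt{\pm uv} \le \Lambda$ by $\pr{Good}(\vec X_v)$. Now (2) follows
  from (1) and (T2).

  For (3), we have $\pt{\iota} \le \pr{One}$ and $\pt{p} \le \pr{Var}$ by (T1) or $\gamma(p)$.
  Consider a clause as in (T3), and a value $y$ with $\pt{(M_j y, 0)} \le P_j$ for $1 \le j \le m$.
  By (1) and (2),
  \[
    \pt{(0, y)} \equiv \pt{(M_j y, 0)} \otimes \pt{(-M_j y, y)} \le P_j \otimes \Lambda_{M_j}
  \]
  and $\pt{(0, y)} \le \pr{Env}$. Thus $\pt{(0, y)} \le C$. In the same way $\pt{(M_0 y, 0)} \le C
  \otimes \Lambda_{M_0}$ and $\pt{(M_0 y, 0)} \le \pr{Arg}$. By (T3), $\pt{(M_0 y, 0)} \le P_0$. \qed
\end{proof}

The lemma bounds points from above. Invertibility lets us turn these bounds into exact evaluations.
Define
\[
  \sigma_i(X) = (X \otimes H_i) \with R_i, \qquad
  X \odot Y = \sigma_4\bigl(\sigma_3(\sigma_1(X) \otimes \sigma_2(Y))\bigr).
\]

\begin{lemma}[evaluation] \label{lem:eval} \mbox{}
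  \begin{enumerate}
  \item If $h \in R_i$ and $h - g \in H_i$, then $\sigma_i(\pt{g}) \equiv \pt{h}$.
  \item $\pt{\code{E}} \odot \pt{\code{F}} \equiv \pt{\code{E \cdot F}}$ for all expressions $E$ and
    $F$.
  \item If $g \in \pr{Code}$ and $\pt{g} \le X \le \pt{g} \oplus \one$, then $X \with \pr{Code}
    \equiv \pt{g}$.
  \end{enumerate}
  In an intended valuation we likewise have $\{\code{E}\} \odot \{\code{F}\} = \{\code{E \cdot F}\}$.
\end{lemma}

\begin{proof}
  We use lemma~\ref{lem:points} throughout. For (1), put $Y = \sigma_i(\pt{g})$. We have $\pt{h}
  \equiv \pt{g} \otimes \pt{h - g} \le \pt{g} \otimes H_i$ and $\pt{h} \le R_i$, so $\pt{h} \le Y$.
  Conversely,
  \[
    \pt{-h} \otimes Y \le \pt{g - h} \otimes H_i \le H_i \otimes H_i
    \qquad\text{and}\qquad
    \pt{-h} \otimes Y \le R_i^- \otimes R_i.
  \]
  By (T4), $\pt{-h} \otimes Y \le \one$. Multiplying by $\pt{h}$ gives $Y \le \pt{h}$.

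  For (2), put $x = \code{E}$, $y = \code{F}$ and $z = \code{E \cdot F}$. By (1), $\sigma_1$ sends
  the point of $(x, 0, 0)$ to that of $(0, x, 0)$, and $\sigma_2$ sends the point of $(y, 0, 0)$ to
  that of $(0, 0, y)$. Their tensor is the point of $(0, x, y)$. Then $\sigma_3$ gives the point of
  $(z, x, y)$, and $\sigma_4$ gives that of $(z, 0, 0)$. The same calculation applies to singletons
  in an intended valuation, where $\sigma_i(\{g\}) = (g + H_i) \cap R_i = \{h\}$ by
  \eqref{eq:unique}.

  For (3), put $Y = X \with \pr{Code}$. Since $\pt{g} \le \pr{Code}$, we have $\pt{g} \le Y$.
  Conversely,
  \[
    \pt{-g} \otimes Y \le \one \oplus \pt{-g} \le \one \oplus \pr{Code}^-
    \qquad\text{and}\qquad
    \pt{-g} \otimes Y \le \pr{Code}^- \otimes \pr{Code}.
  \]
  By (T5), $\pt{-g} \otimes Y \le \one$, so $Y \le \pt{g}$. \qed
\end{proof}

\section{Schematic encodings}
\label{sec:schematic}

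\subsection{Effective logics in linear logic}

The encoding of $A$ is a disjunction of two parts. One is a name for $A$, from which an enclosing
connective computes its own name. The other asserts, under a double negation, that this name belongs
to $\pr{True}$.

\begin{definition}[encoding formulas] \label{def:encoding}
  The \emph{name} $N(A)$ and the encoding $A^*$ of a formula of $L$ are defined together:
  \begin{align*}
    N(p) &= c_1 \otimes \bigl((\bang\gamma(p) \otimes p|_1) \oplus (\bang\nt\gamma(p) \otimes d_1)\bigr), \\
    N(f(A_1, \ldots, A_n)) &= c_1^{\,n_f} \odot (A_1^* \with \pr{Code}) \odot \cdots \odot (A_n^* \with \pr{Code}), \\
    A^* &= \bang T \lolli N(A) \oplus \bang\nt\nt\tau(A).
  \end{align*}
  Here $\tau(A)$ is $N(A) \lolli \pr{True}$, the integer $n_f$ is $\code{f}$, and $\odot$ associates
  to the left.
\end{definition}

This is a schematic encoding. Indeed, $p^*$ is a fixed formula in $p$, and $f(A_1, \ldots, A_n)^*$ is
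a formula in $A_1^*, \ldots, A_n^*$ that depends only on $f$. Say that $\Theta$ \emph{decides} a
formula $Y$ if it contains $Y$ or $\nt Y$.

\begin{lemma} \label{lem:names}
  If $T \in \Theta$ and $\Theta$ decides $\gamma(p)$ for each variable $p$ of $A$, then $N(A) \equiv
  \pt{\code{A}}$.
\end{lemma}

\begin{proof}
  By induction on $A$. For a variable we have $\code{p} = \iota + p$. By lemma~\ref{lem:cases}, $N(p)
  \equiv c_1 \otimes p|_1$ if $\gamma(p) \in \Theta$, and $N(p) \equiv c_1 \otimes d_1$ otherwise. In
  both cases this is $\pt{\iota + p}$.

  Let $A = f(A_1, \ldots, A_n)$. Since $\bang T \equiv \one$ and $\bang Y \le \one$ for every $Y$,
  the induction hypothesis gives $\pt{\code{A_i}} \le A_i^* \le \pt{\code{A_i}} \oplus \one$. So
  $A_i^* \with \pr{Code} \equiv \pt{\code{A_i}}$ by lemma~\ref{lem:eval}(3). As $c_1^{\,n_f} \equiv
  \pt{\code{f}}$, the claim follows from $n$ applications of lemma~\ref{lem:eval}(2). \qed
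\end{proof}

\begin{lemma} \label{lem:value}
  In the intended valuation for $\Gamma$, the value of $A^*$ is $\{\code{A}, 0\}$ if $\Gamma \vdash_L
  A$, and $\{\code{A}\}$ otherwise.
\end{lemma}

\begin{proof}
  By lemma~\ref{lem:true}, $\bang T = \bang\gamma(p) = \{0\}$ and $\bang\nt\gamma(p) = \emptyset$. We
  show by induction on $A$ that $N(A) = \{\code{A}\}$ and that $A^*$ has the stated value. First,
  $N(p) = \{\iota + p\}$. For a compound formula, $A_i^* \cap \pr{Code} = \{\code{A_i}\}$ because $0
  \notin \pr{Code}$, and the last part of lemma~\ref{lem:eval} gives $N(A) = \{\code{A}\}$. In either
  case $\tau(A)$ is true iff $\code{A} \in \pr{True}$, that is, iff $\Gamma \vdash_L A$. The value of
  $\bang\nt\nt\tau(A)$ is $\{0\}$ if this holds and $\emptyset$ if it does not. \qed
\end{proof}

\begin{theorem} \label{thm:main}
  A logic is definable in CLL iff it is definable in ILL iff it is effective. For an effective logic
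  $L$, the encoding of definition~\ref{def:encoding} serves for both targets.
\end{theorem}

\begin{proof}
  A schematic encoding is computable and commutes with renamings. The consequence relations of CLL
  and ILL are finitary, r.e.\ and closed under substitution. So a logic definable in either is
  effective.

  Conversely, let $L$ be effective. Derivations of ILL are derivations of CLL, so two implications
  suffice.
  \begin{itemize}
  \item \emph{If $\Gamma^* \Vdash A^*$ in CLL, then $\Gamma \vdash_L A$.} By lemma~\ref{lem:value},
    all of $\Gamma^*$ is true in the intended valuation for $\Gamma$. By fact~\ref{fact:group}, so is
    $A^*$. Since $\code{A} \ne 0$, lemma~\ref{lem:value} gives $\Gamma \vdash_L A$.

  \item \emph{If $\Gamma \vdash_L A$, then $\Gamma^* \Vdash A^*$ in ILL.} We may assume that $\Gamma
    = \{B_1, \ldots, B_k\}$. It is enough to show
    \begin{equation} \label{eq:goal}
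      \Gamma^*, T, \nt\tau(A) \Vdash \zero.
    \end{equation}
    Indeed, by fact~\ref{fact:hyp} this gives $\Gamma^*, T \Vdash \nt\nt\tau(A)$, hence $\Gamma^*, T
    \Vdash \bang\nt\nt\tau(A)$, and hence $\Gamma^* \Vdash A^*$.

    Let $\Theta$ be any extension of the hypotheses of \eqref{eq:goal} that decides each $\tau(B_i)$,
    and decides $\gamma(p)$ for each of the finitely many variables of $B_1, \ldots, B_k, A$. By
    repeated use of lemma~\ref{lem:cases}(3), it is enough to show $\Theta \Vdash \zero$ for each
    such $\Theta$. Lemma~\ref{lem:names} applies to $A$ and to every $B_i$.

    Suppose that $\nt\tau(B_i) \in \Theta$ for some $i$. Then $\bang\nt\nt\tau(B_i) \equiv \zero$ by
    lemma~\ref{lem:cases}(1), so
    \[
      \one \le B_i^* \equiv N(B_i) \equiv \pt{\code{B_i}} \le \pr{Code}.
    \]
    Thus $\Theta \Vdash \pr{Code}$. Since (T5) includes $\nt\pr{Code}$, we get $\Theta \Vdash \zero$.

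    Otherwise $\tau(B_i) \in \Theta$ for all $i$, so $\pt{\code{B_i}} \le \pr{True}$ for all $i$.
    Applying lemma~\ref{lem:models}(1) to the model of lemma~\ref{lem:points}(3) gives
    $\pt{\code{A}} \le \pr{True}$. Thus $\Theta \Vdash \tau(A)$. Since $\nt\tau(A) \in \Theta$, we
    again get $\Theta \Vdash \zero$. \qed
  \end{itemize}
\end{proof}

\begin{remark}[size]
  For a finite language, $A^*$ has linear size when equal subformulas are shared. Linear size without
  sharing is also possible if we allow a fixed outermost context, as in Glivenko's translation.
  Replace $A_i^* \with \pr{Code}$ by $N(A_i)$ in the definition of names. Then $N$ is schematic and
  uses each argument once. Lemmas~\ref{lem:names} and~\ref{lem:value} still hold, and the proof of
  the theorem is unchanged.
\end{remark}

\begin{remark}[atoms]
  We cannot in general take $p^* = p$. Evaluating such an encoding in the two-element Boolean
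  algebra, with $\bang$ as the identity, would interpret the connectives of $L$ by truth functions
  for which $L$ is sound. Consider the logic of the matrix $\{0, 1, 2\}$ with $2$ designated, a
  constant $o = 0$, and a connective $f(x) = \min(x + 1, 2)$. It has $o \vdash p$, $f(o) \vdash p$
  and $\vdash f(f(o))$, which no choice of truth functions satisfies.
\end{remark}

\subsection{Subexponential logics in one another}

Call a logic \emph{universal} if every effective logic is definable in it.

\begin{corollary} \label{cor:subexp}
  For every signature $\Sigma$, each of $\mathrm{CSL}_\Sigma$ and $\mathrm{ISL}_\Sigma$ is universal
  iff some zone admits contraction. Hence all classical and intuitionistic subexponential logics
  with a decidable signature having such a zone are definable in one another, and in CLL and ILL.
\end{corollary}

\begin{proof}
  Let $z \in \mathcal C$, and replace each $\bang X$ in the encoding by $\bang_z(X \with \one)$. The
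  four rules for $\bang$ are derivable for this connective. Contraction is given. Dereliction and
  weakening come from dereliction for $z$ followed by the choice of $X$ or of $\one$. For promotion,
  a context of such formulas proves $\one$ by the derived weakening, so if it proves $X$ then it
  proves $X \with \one$, and promotion for $z$ applies. Derivations of ILL therefore carry over to
  $\mathrm{ISL}_\Sigma$, and so to $\mathrm{CSL}_\Sigma$. Conversely, erasing subscripts turns a
  derivation in either calculus into one of CLL, where $\bang(X \with \one)$ is equivalent to $\bang
  X$. So both calculi are universal by theorem~\ref{thm:main}.

  Suppose that $\mathcal C = \emptyset$. An encoding of CLL would use finitely many zones. Without
  contraction, every premise in a cut-free proof is smaller than its conclusion, so provability over
  these zones is decidable. This contradicts the undecidability of CLL~\cite{lmss92}.

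  The last claim holds because the logic of a decidable signature is effective. \qed
\end{proof}

The same argument from decidability shows that the target cannot be weakened in two other obvious
ways. Linear logic with unrestricted weakening is decidable~\cite{kopylov01}, and so is its
multiplicative exponential fragment, by the recent result of Bizi\`ere, Leroux and
Sutre~\cite{bls26}. Neither is therefore universal.

Although theorem~\ref{thm:main} is stated for formulas, it also applies to the open derivations of
calculi whose sequents have any additional structure.

\begin{corollary}[derivable rules] \label{cor:rules}
  Let a sequent calculus have an r.e.\ set of finitary rule instances, closed under renaming of
  atoms. There is a schematic encoding of its sequents such that $S$ has an open derivation with
  premises among $S_1, \ldots, S_k$ iff $\bang S_1^*, \ldots, \bang S_k^* \vdash S^*$ is provable in
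  CLL, or equivalently in ILL.
\end{corollary}

\begin{proof}
  Treat the turnstile and the constructors of contexts as further connectives, so that sequents are
  denoted by formulas of a larger language. Let $\Gamma \vdash_L A$ hold if $A \in \Gamma$, or if $A$
  denotes a sequent derivable from those denoted by members of $\Gamma$. This is an effective logic,
  so theorem~\ref{thm:main} applies. \qed
\end{proof}

\section{Focally adequate encodings}
\label{sec:focal}

Corollary~\ref{cor:rules} preserves the existence of open derivations, but not their steps. We now
show that the steps cannot be preserved.

This section uses the classical and intuitionistic focused calculi of~\cite[figs.~1
and~2]{chaudhuri10}. In their signatures each zone is either \emph{unrestricted}, admitting both
structural rules, or \emph{restricted}, admitting neither. One zone is the \emph{working} zone, where
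atoms are stored. Linear logic has one restricted zone, lying below one unrestricted zone. A
\emph{neutral sequent} consists of zoned formulas $z{:}A$ on the left and on the right. A
\emph{synthetic rule} selects a formula from a neutral sequent, decomposes it under focus, and then
applies invertible rules until the premises are neutral again.

\subsection{The form of synthetic rules}

Consider the neutral sequents built from a fixed finite set of formulas, closed under subformulas,
and a fixed finite set of zones that includes the working zone and those in the formulas. This class
is closed under passing to the premises of synthetic rules. Let $D$ be the finite set of ways to place
one of the formulas in a restricted zone, on the left or, in the classical case, on the right.

The \emph{record} of such a sequent is a pair $(q, v)$. The vector $v \in \NN^D$ gives the
multiplicities of the elements of $D$. The component $q$ says which unrestricted zoned formulas are
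present and, in the intuitionistic case, what the right hand side is. It ranges over a finite set.

\begin{fact} \label{fact:schemes}
  There are finitely many \emph{schemes}
  \[
    \frac{(q_1, w_{j_1} + b_1) \quad \cdots \quad (q_k, w_{j_k} + b_k)}{(q, c + w_1 + \cdots + w_h)}
  \]
  such that, for each sequent in the class, the records of the synthetic rules with that conclusion
  are exactly the instances of the schemes with its record as conclusion. A scheme fixes $q$, the
  $q_l$, the vectors $c, b_l \in \NN^D$, the indices $j_l$, and sets of zones $Y_1, \ldots, Y_h$. In
  an instance, $w_j$ is any vector supported on the zones in $Y_j$.
\end{fact}

\begin{proof}
  By inspection of the rules. The focused phase copies the unrestricted context and splits the
  restricted context among its branches. Each branch ends in an initial rule, which takes at most one
  restricted formula; in a unit rule, which takes none; or in a promotion for some zone $z$, which
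  accepts exactly the contexts whose zones are all $\ge z$. The vector $c$ counts the restricted
  formulas taken by the selection and by the initial rules. The vector $w_j$ counts those that reach
  the $j$th promotion, and $Y_j$ is the set of zones it accepts. The invertible rules that follow
  pass $w_j$ unchanged to each of their premises, if there are any, and add subformulas that do not
  depend on $w_j$. All remaining choices range over finite sets, and their side conditions depend
  only on $q$. \qed
\end{proof}

We now allow the entries of $v$ and of the $w_j$ to be $\omega$. With the usual topology on $\NN \cup
\{\omega\}$, the space of records is compact and addition is continuous. For $k \ge 1$ write $s \to_k
s'$ if some instance of a scheme with $k$ premises has conclusion $s$ and first premise $s'$. A zone
is \emph{infinite} in $s$ if one of its entries in $s$ is $\omega$. For $s = (q, v)$ write $s + d$ for
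$(q, v + d)$.

\begin{lemma} \label{lem:limits} \mbox{}
  \begin{enumerate}
  \item If $s_t \to_k s'_t$ for all $t \in \NN$, and these sequences have limits $s$ and $s'$, then
    $s \to_k s'$.
  \item If $s_t$ has limit $s$ and $s \to_k s'$, then there is a sequence $s'_t$ with limit $s'$ such
    that $s_t \to_k s'_t$ for all large $t$.
  \item If $s \to_k s'$, then every zone infinite in $s'$ is infinite in $s$.
  \item If $s \to_k s'$ and $d$ is supported on zones infinite in $s$, then $s + d \to_k s' + d'$ for
    some $d' \le d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), pass to a subsequence on which the scheme is constant and each $w_j$ converges. The limits
  have the required supports.

  For (2), take an instance for $s \to_k s'$ and treat each coordinate separately. Where $s$ is
  finite, $s_t$ agrees with it for large $t$, and we keep the entries of the $w_j$. Where $s$ is
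  $\omega$, keep the finite entries of the $w_j$, and share the rest of $s_t$ as evenly as possible
  among those $w_j$ whose entry is $\omega$. No support grows, and the new vectors converge to the
  $w_j$.

  Part (3) holds because $b_1$ is finite. For (4), if the zone $z$ is infinite in $s$, then some
  $w_j$ has an entry $\omega$ in $z$, so $z \in Y_j$. Add the part of $d$ that lies in $z$ to this
  $w_j$, and do so for each $z$. \qed
\end{proof}

\subsection{A hierarchy of signatures}

Let $\Sigma_m$ be the chain $z_1 < \cdots < z_m < z_{m+1}$, where $z_1$ is the working zone and only
$z_{m+1}$ is unrestricted. Promotions in this signature test initial segments of the chain for
emptiness, as in~\cite{nm09}. We use them to present the following transition system on $\NN^m$,
where $1 \le i \le m$ and $e_i$ is the $i$th unit vector:
\[
  x \to_{3i-2} x + e_i, \qquad
  x + e_i \to_{3i-1} x, \qquad
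  x \to_{3i} x \quad\text{if } x_1 = \cdots = x_i = 0.
\]
The label of a transition will be the number of premises of a rule.

\begin{definition}[counter sequents]
  Let $a_1, \ldots, a_m$ be positive atoms, and write $N^{[k]}$ for the $\with$-conjunction of $k$
  copies of $N$. Put
  \begin{gather*}
    P_{3i-2} = \bang_{z_1}\bigl((\bang_{z_i} a_i \lolli \bot)^{[3i-2]}\bigr), \qquad
    P_{3i-1} = a_i \otimes \bang_{z_1}\bigl(\bot^{[3i-1]}\bigr), \\
    P_{3i} = \bang_{z_{i+1}}\bigl(\bot^{[3i]}\bigr).
  \end{gather*}
  The classical sequent $S(x)$ has $x_i$ copies of $z_i{:}a_i$ on the left for each $i$, and
  $z_{m+1}{:}P_k$ on the right for each $k \le 3m$. For the intuitionistic sequent, replace $\bot$ by
  a negative atom $n$, put $z_{m+1}{:}(P_k \lolli n)$ on the left for each $k$, and take $z_1{:}n$ as
  the right hand side.
\end{definition}

In either calculus, the only formulas of $S(x)$ that can be selected are those containing a $P_k$.
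Selecting $P_{3i-2}$ adds $z_i{:}a_i$ to every premise. Selecting $P_{3i-1}$ removes one copy of it,
and fails if there is none. Selecting $P_{3i}$ changes nothing, and succeeds iff the zones $z_1,
\ldots, z_i$ are empty. So the synthetic rules with conclusion $S(x)$ are exactly those with $k$
premises, all equal to $S(x')$, where $x \to_k x'$.

Now fix a target calculus and a class of its sequents as above. A \emph{realization of $m$ counters}
is a map $\Psi$ from $\NN^m$ to records, possibly with entries $\omega$, such that for all $x$ and all
$k$ with $1 \le k \le 3m$,
\[
  \Psi(x) \to_k s' \quad\text{iff}\quad s' = \Psi(x') \text{ for some } x' \text{ with } x \to_k x'.
\]
Any two elements of $\NN^m$ are joined by increments and decrements. So by lemma~\ref{lem:limits}(3)
all the $\Psi(x)$ have the same set of infinite zones, which we call $\mathrm{Inf}(\Psi)$.

\begin{lemma} \label{lem:descent}
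  If $\Psi$ realizes $m \ge 1$ counters, then some $\Psi'$ realizes $m - 1$ counters and has
  $\mathrm{Inf}(\Psi') \supsetneq \mathrm{Inf}(\Psi)$.
\end{lemma}

\begin{proof}
  By compactness and a diagonal argument, there are $n_0 < n_1 < \cdots$ such that $\Psi(y, n_t)$
  converges for every $y \in \NN^{m-1}$. Let $\Psi'(y)$ be its limit. Transitions with labels $k \le
  3(m-1)$ neither read nor change the last counter. If $y \to_k y'$, then $\Psi'(y) \to_k \Psi'(y')$
  by lemma~\ref{lem:limits}(1). Conversely, let $\Psi'(y) \to_k s'$. By lemma~\ref{lem:limits}(2),
  $s'$ is a limit of $k$-successors of the records $\Psi(y, n_t)$. So $y \to_k y'$ for a unique $y'$,
  these successors are $\Psi(y', n_t)$, and $s' = \Psi'(y')$. Thus $\Psi'$ is a realization.

  Put $J = \mathrm{Inf}(\Psi)$. A zone has finitely many entries, so if it is infinite in every
  $\Psi(0, n_t)$ then it is infinite in the limit. Hence $J \subseteq \mathrm{Inf}(\Psi')$.

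  Suppose that equality holds. Then the entries of $\Psi(0, n_t)$ outside $J$ have finite limits, so
  they are eventually constant, as is the component $q$. By Dickson's lemma for $(\NN \cup
  \{\omega\})^D$, there are $n < n'$ with
  \[
    \Psi(0, n') = \Psi(0, n) + d, \qquad d \text{ supported on } J.
  \]
  If $n > 0$, apply lemma~\ref{lem:limits}(4) to the decrement $\Psi(0, n) \to_{3m-1} \Psi(0, n-1)$.
  The only $(3m-1)$-successor of $\Psi(0, n')$ is $\Psi(0, n'-1)$, so the same relation holds for $n
  - 1$ and $n' - 1$. After $n$ steps we have $\Psi(0, n' - n) = \Psi(0, 0) + d'$ with $d'$ supported
  on $J$. Now $\Psi(0, 0)$ has a transition with label $3m$. By lemma~\ref{lem:limits}(4), so does
  $\Psi(0, n' - n)$. This is impossible, because its last counter is not zero. \qed
\end{proof}

\begin{theorem} \label{thm:hierarchy}
  Neither the classical nor the intuitionistic subexponential logic of $\Sigma_m$ has a focally
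  adequate encoding in any classical or intuitionistic subexponential logic with fewer than $m$
  restricted zones.
\end{theorem}

\begin{proof}
  Let $\Phi$ be focally adequate. Every $S(x)$ is reached from $S(0)$ by passing to premises, so
  every $\Phi(S(x))$ is reached from $\Phi(S(0))$ in the same way. These sequents therefore lie in a
  single class to which fact~\ref{fact:schemes} applies. By focal adequacy, the map sending $x$ to
  the record of $\Phi(S(x))$ realizes $m$ counters. Applying lemma~\ref{lem:descent} $m$ times gives
  a strictly increasing chain of $m + 1$ sets of restricted zones of the target. So the target has at
  least $m$ such zones. \qed
\end{proof}

The bound is attained by the identity encoding. Taking $m = 2$ gives the case of most interest.

\begin{corollary}
  The subexponential logics of the three-zone signature $\Sigma_2$ have no focally adequate encoding
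  in classical or intuitionistic linear logic. \qed
\end{corollary}

Chaudhuri~\cite{chaudhuri15} showed that a multiplicative subexponential logic with three zones is
undecidable. Together with~\cite{bls26}, this separates it from multiplicative exponential linear
logic under computable encodings. Corollary~\ref{cor:subexp} shows that no such argument can work in
the presence of additives. Our proof instead uses the familiar monotonicity argument that a Petri net
cannot test for zero, and iterates it by passing to limits. This is why it applies to arbitrary maps,
including those that are not computable.

\section{Conclusions}
\label{sec:concl}

At the level of consequence there is a core propositional logic, and linear logic is one choice for
it. Every effective logic is obtained from linear logic by defining connectives, and nothing else is.
The classical and intuitionistic versions serve equally well, and subexponentials add nothing. At the
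level of synthetic rules no finite signature is a core, because each further restricted zone presents
systems of rules that could not be presented with fewer.

Three limitations should be noted. First, our encoding preserves consequence but not linear
equivalence: by lemma~\ref{lem:value}, $A^* \lolli B^*$ is provable only when $A = B$. We do not know
which logics have a schematic encoding that turns their own implication into $\lolli$. Second, the
encoding uses finitely many parameters, and we do not know whether they can be removed. Third,
between our two levels lies the criterion of a bijection between complete proofs. Whether linear
logic is universal for schematic encodings with that property remains open.

\end{document}
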